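\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\bigO}{\mathcal{O}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Mob}{Mob}

\title{Sharp normal approximation for descents in conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Berry--Esseen theorem for the number of descents in an arbitrary conjugacy class of the symmetric group, with the optimal rate and the exact leading constant. We then characterize the conjugation-invariant random permutations that obey the classical bound $C/\sqrt n$, and show that for uniform permutations the least constant valid for all $n$ is $\sqrt{3/(2\pi)}$. The main tool is a comparison of each class with the descent martingale started at a time equal to the number of fixed points. It also gives local expansions of every order, moderate deviations, and a Poisson approximation in the range where normality fails.
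\end{abstract}

\maketitle

\section{Introduction}

For a permutation $\omega\in S_n$, write $\des(\omega)$ for the number of indices $i$ with $\omega(i)>\omega(i+1)$. We denote this statistic by $D_n$ when $\omega$ is uniform on $S_n$, and by $D_\lambda$ when $\omega$ is uniform on the conjugacy class of cycle type $\lambda\vdash n$. Let $m_\ell$ be the number of $\ell$-cycles in $\lambda$, and put
\[
m=m_1,\qquad k=n-m,\qquad \alpha=m/n,\qquad \mu=\E D_\lambda,\qquad \sigma^2=\operatorname{Var}D_\lambda .
\]
The standard normal distribution function and density are $\Phi$ and $\varphi$. Positive constants $c,C$, and those implied by $\bigO$, are absolute unless they carry a subscript. In particular they never depend on $\lambda$.

Start from the identity of $S_m$ and insert the letters $m+1,m+2,\dots$ one at a time in uniformly random positions. The number of descents is then the Markov chain
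\begin{equation}\label{chain}
Y_m=0,\qquad
Y_{N+1}=\begin{cases}Y_N,&\text{with prob. }\frac{Y_N+1}{N+1},\\[3pt]
Y_N+1,&\text{with prob. }\frac{N-Y_N}{N+1},\end{cases}
\end{equation}
and $N\left(Y_N-\frac{N-1}{2}\right)$ is a martingale. \"Ozdemir \cite{Oz} used this martingale with $m=1$ to prove that
\[
\Delta(\omega):=\sup_{x\in\mathbb R}\left|\Prob\left(\frac{\des(\omega)-\frac{n-1}{2}}{\sqrt{(n+1)/12}}\le x\right)-\Phi(x)\right|
\]
is at most $C/\sqrt n$ when $\omega$ is uniform on $S_n$. We will see that the chain started at time $m$ approximates every conjugacy class with $m$ fixed points. This leads to our main result.

\begin{theorem}\label{main}
For every $n$ and every $\lambda\vdash n$ with $\sigma>0$,
\[
\sup_{x\in\mathbb R}\left|\Prob\left(\frac{D_\lambda-\mu}{\sigma}\le x\right)-\Phi(x)\right|
=\frac{1}{\sqrt{8\pi}\,\sigma}\left(1+\frac{2\alpha^4}{1+2\alpha+3\alpha^2}\right)+\bigO\left(\frac1{\sigma^2}\right),
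\]
where $\sigma^2=(1+2\alpha+3\alpha^2)\frac{k^2}{12n}+\bigO(\frac kn)$. Along a sequence of classes, $D_\lambda$ is asymptotically normal if and only if $k/\sqrt n\to\infty$.
\end{theorem}

A random permutation is \emph{conjugation-invariant} if, given its cycle type, it is uniform on its class. Since our estimates are uniform in $\lambda$, they determine exactly which of these laws satisfy the bound of \cite{Oz}.

\begin{theorem}\label{inv}
Let $\omega$ be a conjugation-invariant random element of $S_n$ with $F$ fixed points. Then
\begin{equation}\label{twosided}
c\,\Delta(\omega)\le \frac1{\sqrt n}+\E\min\left\{1,\frac{F^2}{n^{3/2}}\right\}\le C\,\Delta(\omega).
\end{equation}
Thus the rate $n^{-1/2}$ holds along a sequence if and only if $\E\min\{F^2/n,\sqrt n\}$ is bounded. Moreover, with $B=\E\des(\omega)-\frac{n-1}2$,
\begin{equation}\label{exact}
\Delta(\omega)=\sqrt{\frac{3}{2\pi n}}\,\bigl(1+2|B|\bigr)+\bigO\left(\frac1n+\frac{\E F^4}{n^3}\right).
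\end{equation}
\end{theorem}

In the uniform case, the leading term is an upper bound for every $n$.

\begin{theorem}\label{best}
If $\omega$ is uniform on $S_n$, then $\Delta(\omega)<\sqrt{3/(2\pi n)}$ for all $n\ge1$. The constant $\sqrt{3/(2\pi)}=0.6909\ldots$ cannot be lowered.
\end{theorem}

For $D_n$, the order $n^{-1/2}$ goes back to Carlitz, Kurtz, Scoville and Stackelberg \cite{CK}, and Fulman \cite{F04} obtained it by Stein's method. Asymptotic expansions can be found in Janson \cite{Ja}, and moderate deviations in Liu, Shao and Xu \cite{LSX}. The limiting constant in Theorem \ref{best} can be read from such expansions; the point of that theorem is the inequality for all $n$. It is an Eulerian counterpart of the sharp inequalities of Hipp and Mattner \cite{HM} and Mattner and Schulz \cite{MS} for symmetric binomial and hypergeometric laws. The general bound for Bernoulli sums recorded in \cite{MS} gives a constant of about $1.93$.

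For conjugacy classes, Fulman \cite{F98} computed the mean and proved normality when all cycles are long. The closest earlier result is that of Kim and Lee \cite{KL}. They showed that $(D_\lambda-\mu)/\sqrt n$ has a normal limit, of variance $\lim(1-4\alpha^3+3\alpha^4)/12$, whenever $\alpha$ converges. Their estimate concerns the moment generating function at fixed real arguments, with error of order $n^{-1/2}\log^3n$. They state no Kolmogorov bound, and their limit degenerates as $\alpha\to1$. F\'eray and Kammoun \cite{FK} extended the normality to vincular patterns. Dubach \cite{Du} proved Kolmogorov bounds for classical pattern counts, a family that does not contain the number of descents.

Rates for descents are known in some particular families. Matchings are treated in \cite{Oz}, and \cite{Oz2} gives $n^{-1/2}$ for involutions and $n^{-1/3}$ for derangements. The latter improves to $n^{-1/2}$ by Harper's method \cite{Ha} and a recent real-rootedness theorem of Alexandersson \cite{Al}. Real-rootedness is not available for general classes, as it already fails for matchings \cite{Oz}. We know of no earlier Berry--Esseen bound for descents that covers all classes.

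The first part of the paper deals with a single class. Section \ref{Mom} computes three moments of \eqref{chain}. Section \ref{Norm} states the comparison theorem and derives the local expansions and moderate deviations, and Section \ref{Rate} proves Theorem \ref{main}.

The second part turns to mixtures and examples. Theorem \ref{inv} is proved in Section \ref{Mix}, and Theorem \ref{best} among the applications in Section \ref{App}. The proof of the comparison theorem is given last, in Section \ref{Pf}, and uses only Section \ref{Mom}.

\section{Moments}\label{Mom}

Let $G_N(t)=\E\, t^{Y_N+1}$ for $N\ge m$. By \eqref{chain}, $G_m(t)=t$ and
\begin{equation}\label{rec}
G_{N+1}(t)=tG_N(t)+\frac{t(1-t)}{N+1}G_N'(t)
=\frac{t(1-t)^{N+2}}{N+1}\left(\frac{G_N(t)}{(1-t)^{N+1}}\right)'.
\end{equation}
The chains with $m=0$ and $m=1$ agree from time $1$ on. The next lemma is a special case of Simion's theorem on multiset permutations \cite{Si}. We include the classical argument.

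\begin{lemma}\label{bern}
All zeros of $G_N$ lie in $(-\infty,0]$. Hence $Y_N$ is distributed as a sum of $N-m$ independent, possibly degenerate, Bernoulli variables.
\end{lemma}

\begin{proof}
We have $G_N=t$ for $m\le N\le\max\{m,1\}$. Suppose the claim holds for some $N\ge1$, and let $d=\deg G_N\le N$. The function $G_N(t)/(1-t)^{N+1}$ has $d$ zeros in $(-\infty,0]$, counted with multiplicity, and tends to $0$ at $-\infty$. By Rolle's theorem its derivative has at least $d$ zeros there. By \eqref{rec}, $G_{N+1}$ has at least $d+1$ zeros there, and its degree is at most $d+1$. The second claim follows by factoring $G_N(t)/t$, whose degree is at most $N-m$.
\end{proof}

Let $v_N$ and $w_N$ be the second and third central moments of $Y_N$.

\begin{lemma}\label{mom}
We have $\E Y_n=\frac{n-1}2-\frac{m(m-1)}{2n}$, $v_{N+1}\le v_N+\frac14$, and
\[
v_n=(1+2\alpha+3\alpha^2)\frac{k^2}{12n}+\bigO\left(\frac kn\right),\qquad
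w_n=-\frac{\alpha^4k^2}{2n}+\bigO\left(\frac kn\right).
\]
\end{lemma}

\begin{proof}
The mean follows from the martingale property. We may assume $m\ge1$: for $m=0$ we have $v_0=v_1=0$ and $k/n=1$, and the main terms for $m=0$ and $m=1$ differ by $\bigO(1)$.

Put $W=Y_N-\E Y_N$, $\xi=Y_{N+1}-Y_N$ and $\beta=\frac{m(m-1)}{2N(N+1)}$. Then $\xi\in\{0,1\}$ and $\E(\xi\mid W)=\frac12+\beta-\frac{W}{N+1}$. Expanding the square and the cube of $W+\xi-\frac12-\beta$ gives
\begin{align*}
v_{N+1}&=\frac{N-1}{N+1}\,v_N+\frac14-\beta^2,\\
w_{N+1}&=\frac{N-2}{N+1}\,w_N+\frac{6\beta v_N}{N+1}-2\beta\left(\frac14-\beta^2\right).
\end{align*}
In particular $v_{N+1}\le v_N+\frac14$.

The remaining claims are trivial for $k=0$ or $n\le2$, so we exclude these cases. Write $a=m/N$, so that $\beta=a^2/2+\bigO(1/N)$. Then
\[
(N+1)Nv_{N+1}-N(N-1)v_N=\tfrac14N^2(1-a^4)+\bigO(N).
\]
We sum over $m\le N<n$ and replace the sum by an integral, at a cost of $\bigO(n)$ per term:
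\[
n(n-1)v_n=\frac14\int_m^n\left(x^2-\frac{m^4}{x^2}\right)dx+\bigO(kn)=\frac{n^3}{12}(1-4\alpha^3+3\alpha^4)+\bigO(kn).
\]
Since $1-4\alpha^3+3\alpha^4=(1-\alpha)^2(1+2\alpha+3\alpha^2)$, this gives the formula for $v_n$. Applied at time $N$, it gives $v_N=N(1-4a^3+3a^4)/12+\bigO(1)$, and therefore
\[
(N+1)N(N-1)w_{N+1}-N(N-1)(N-2)w_N=N^3(a^6-a^5)+\bigO(N^2).
\]
Summing in the same way,
\[
n(n-1)(n-2)w_n=\int_m^n\left(\frac{m^6}{x^3}-\frac{m^5}{x^2}\right)dx+\bigO(kn^2)=-\frac{m^4(1-\alpha)^2}{2}+\bigO(kn^2),
\]
which gives the formula for $w_n$.
\end{proof}

\section{Asymptotic normality}\label{Norm}

We write $\kappa_r(X)$ for the $r$th cumulant of $X$, and $\kappa_r=\kappa_r(D_\lambda)$. The link between a class and the chain is the following.

\begin{theorem}\label{comp}
There are absolute constants $C$ and $\delta\in(0,1]$ such that, for every $\lambda\vdash n$,
\begin{align}
\E D_\lambda&=\E Y_n+m_2/n,\label{c0}\\
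|\kappa_r-\kappa_r(Y_n)|&\le C\,r!\,\delta^{-r}\,k/n &&(r\ge1),\label{c1}\\
|\kappa_r|&\le C\,r!\,\delta^{-r}(1+\sigma^2) &&(r\ge2),\label{c2}\\
|\E e^{i\theta D_\lambda}|&\le Ce^{-\sigma^2\theta^2/5} &&(-\pi\le\theta\le\pi),\label{c3}\\
d_{TV}(D_\lambda,Y_n)&\le C\min\{k/n,\,n^{-1/2}\}.\label{c4}
\end{align}
\end{theorem}

We defer the proof to Section \ref{Pf}. Together with Lemma \ref{mom}, the theorem gives
\begin{equation}\label{moments}
\sigma^2=(1+2\alpha+3\alpha^2)\frac{k^2}{12n}+\bigO\left(\frac kn\right),\qquad
\kappa_3=-\frac{\alpha^4k^2}{2n}+\bigO\left(\frac kn\right).
\end{equation}

In this section and the next we follow Esseen's Fourier method for lattice laws \cite{Es}, with \eqref{c2} and \eqref{c3} in place of independence. Assume $\sigma\ge1$, and define polynomials $P_j$ by
\[
A(z,y)=\sum_{l\ge1}\frac{\kappa_{l+2}\,z^{l+2}y^l}{\sigma^2(l+2)!},\qquad e^{A(z,y)}=\sum_{j\ge0}P_j(z)y^j .
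\]
Thus $P_0=1$ and $P_1(z)=\kappa_3z^3/(6\sigma^2)$. For $j\ge1$, the polynomial $P_j$ vanishes at $0$, has degree at most $3j$, and by \eqref{c2} has coefficients bounded by $C_j$. Let $\psi(u)=\E e^{iu(D_\lambda-\mu)/\sigma}$.

\begin{lemma}\label{cf}
For $\sigma\ge1$, $r\ge0$ and real $u$ with $|u|\le\pi\sigma$,
\[
\Bigl|\psi(u)-e^{-u^2/2}\sum_{j=0}^r\sigma^{-j}P_j(iu)\Bigr|\le C_r\,\sigma^{-r-1}|u|\,e^{-u^2/6}.
\]
\end{lemma}

\begin{proof}
Let $\rho=\frac{\delta}{2}(1+|u|)^{-3}$. For complex $y$ with $|y|\le\rho$, the bound \eqref{c2} gives
\[
|A(iu,y)|\le C|u|^3\rho\le C\min\{1,|u|\},
\]
so $|e^{A(iu,y)}-1|\le C|u|$. If $\sigma\rho\ge2$, then $\psi(u)=e^{-u^2/2+A(iu,1/\sigma)}$. Cauchy's estimates in $y$ bound the difference in the lemma by $C|u|(\sigma\rho)^{-r-1}e^{-u^2/2}$, which suffices.

If $\sigma\rho<2$, we use that the difference is at most $C_r|u|(1+|u|)^{3r}e^{-u^2/5}$. For $|u|\ge1$ this follows from \eqref{c3}, and for $|u|\le1$ both terms are $1+\bigO_r(|u|)$. Multiplying this bound by $(2/(\sigma\rho))^{r+1}>1$ finishes the proof.
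\end{proof}

\begin{theorem}\label{local}
\textup{(i)} For $\sigma\ge1$, $r\ge0$, $d\in\mathbb Z$ and $x=(d-\mu)/\sigma$,
\[
\Prob(D_\lambda=d)=\sum_{j=0}^r\sigma^{-j-1}P_j\Bigl(-\frac{\partial}{\partial x}\Bigr)\varphi(x)+\bigO_r(\sigma^{-r-2}).
\]
\textup{(ii)} For $\sigma\ge C$, $0\le x\le c\sigma$ and either choice of sign,
\[
\Prob\bigl(\pm(D_\lambda-\mu)\ge x\sigma\bigr)=(1-\Phi(x))\exp\left(\bigO\left(\frac{1+x^3}{\sigma}\right)\right).
\]
\end{theorem}

\begin{proof}
For (i), insert Lemma \ref{cf} into $\Prob(D_\lambda=d)=\frac1{2\pi\sigma}\int_{-\pi\sigma}^{\pi\sigma}e^{-iux}\psi(u)\,du$ and extend the Gaussian integrals to $\mathbb R$.

For (ii) we use the following consequence of \cite[Lemma 2.3]{SS}. Suppose $X$ has mean $0$ and variance $1$, and $|\kappa_r(X)|\le r!/L^{r-2}$ for all $r\ge3$, where $L$ exceeds an absolute constant. Then $\Prob(X\ge x)=(1-\Phi(x))e^{\bigO((1+x^3)/L)}$ for $0\le x\le cL$. By \eqref{c2}, this applies to $X=\pm(D_\lambda-\mu)/\sigma$ with $L$ a small constant multiple of $\sigma$.
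\end{proof}

\section{Rate of convergence}\label{Rate}

Write $\{z\}=z-\lfloor z\rfloor$.

\begin{lemma}\label{edge}
For $\sigma\ge1$, $z\in\mathbb R$ and $x=(z-\mu)/\sigma$,
\[
\Prob(D_\lambda\le z)=\Phi(x)+\frac{\varphi(x)}{\sigma}\left(\frac12-\{z\}+\frac{\kappa_3}{6\sigma^2}(1-x^2)\right)+\bigO(\sigma^{-2}).
\]
\end{lemma}

\begin{proof}
For an integer $j$, the integral $\int_0^\pi\frac{\sin((j+1/2)\theta)}{2\sin(\theta/2)}\,d\theta$ equals $\frac\pi2$ if $j\ge0$ and $-\frac\pi2$ otherwise. Take $j=\lfloor z\rfloor-D_\lambda$ and average. With $y=x+(\frac12-\{z\})/\sigma$, we obtain
\[
\Prob(D_\lambda\le z)=\frac12-\frac1\pi\int_0^{\pi\sigma}\frac{\operatorname{Im}\bigl(e^{-iuy}\psi(u)\bigr)}{2\sigma\sin(u/(2\sigma))}\,du .
\]
The reciprocal of the denominator is $1/u+\bigO(u/\sigma^2)$. By \eqref{c3}, replacing it by $1/u$ costs $\bigO(\sigma^{-2})$. At the same cost we apply Lemma \ref{cf} with $r=1$ and extend the integral to $(0,\infty)$. Fourier inversion then gives
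\[
\Prob(D_\lambda\le z)=\Phi(y)+\frac{\kappa_3}{6\sigma^3}(1-y^2)\varphi(y)+\bigO(\sigma^{-2}).
\]
It remains to expand around $x$, using $|y-x|\le1/\sigma$ and $\kappa_3=\bigO(\sigma^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The variance is given by \eqref{moments}. The formula for the distance is trivial for $\sigma<1$, so let $\sigma\ge1$. Both $\varphi(x)$ and $|1-x^2|\varphi(x)$ are largest at $x=0$. By Lemma \ref{edge}, the distance is therefore at most
\begin{equation}\label{sup}
\frac{\varphi(0)}{\sigma}\left(\frac12+\frac{|\kappa_3|}{6\sigma^2}\right)+\bigO(\sigma^{-2}).
\end{equation}
For a matching lower bound, let $z$ tend to $\lfloor\mu\rfloor$, from the right if $\kappa_3\ge0$ and from the left otherwise. Then $x=\bigO(1/\sigma)$, and $\frac12-\{z\}$ tends to $\frac12$ or $-\frac12$ respectively. So the distance equals \eqref{sup}. By \eqref{moments},
\[
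\frac{\kappa_3}{\sigma^2}=-\frac{6\alpha^4}{1+2\alpha+3\alpha^2}+\bigO(\sigma^{-2}),
\]
and the stated formula follows.

Finally, $\sigma\to\infty$ if and only if $k^2/n\to\infty$. If $\sigma$ is bounded along a subsequence, Chebyshev's inequality gives an atom of mass bounded away from zero along it. This rules out a normal limit.
\end{proof}

\section{Conjugation-invariant permutations}\label{Mix}

Put $s^2=(n+1)/12$ and $b=\mu-\frac{n-1}{2}$. By \eqref{c0} and Lemma \ref{mom} we recover Fulman's formula for the mean \cite{F98}:
\begin{equation}\label{b}
b=\frac{m+2m_2}{2n}-\frac{m^2}{2n},\qquad\text{so that}\qquad 0\le b+\frac{m^2}{2n}\le\frac12 .
\end{equation}

\begin{lemma}\label{classical}
Let $\eta=1/n+m^4/n^3$. For every $\lambda\vdash n$, $z\in\mathbb R$ and $x=(z-\frac{n-1}2)/s$,
\[
\Prob(D_\lambda\le z)=\Phi(x)+\frac{\varphi(x)}{s}\left(\frac12-\{z\}-b\right)+\bigO(\eta).
\]
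\end{lemma}

\begin{proof}
By \eqref{b}, $(1+b^2)/s^2=\bigO(\eta)$. If $m\ge n^{3/4}$ or $n$ is bounded, then $\eta\ge c$ and every term is $\bigO(\eta)$.

In the remaining case, \eqref{moments} gives $\sigma^2=s^2+\bigO(1+m^3/n^2)$ and $\kappa_3=\bigO(1)$. Hence $\sigma\ge1$, $s/\sigma=1+\bigO(1/n+m^3/n^3)$ and $\kappa_3/\sigma^3=\bigO(\eta)$. Note that $m^3/n^3\le\eta$. Put $x'=(z-\mu)/\sigma=\frac s\sigma(x-\frac bs)$. Since $u\varphi(u)$ and $u\varphi'(u)$ are bounded,
\[
\Phi(x')=\Phi(x)-\frac bs\varphi(x)+\bigO(\eta),\qquad \frac{\varphi(x')}{\sigma}=\frac{\varphi(x)}s+\bigO(\eta).
\]
Now apply Lemma \ref{edge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
Average Lemma \ref{classical} over the cycle type. This replaces $b$ by $B$ and $\eta$ by $\E\eta$. As in the proof of Theorem \ref{main}, we bound $\varphi(x)$ above by $\varphi(0)$, and for the lower bound we let $z$ tend to $\lfloor\frac{n-1}2\rfloor$ from the appropriate side. There $\varphi(x)=\varphi(0)+\bigO(s^{-2})$, so
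\[
\Delta(\omega)=\frac{\varphi(0)}{s}\left(\frac12+|B|\right)+\bigO\left(\E\eta+\frac{1+|B|}{s^3}\right).
\]
Replacing $s$ by $\sqrt{n/12}$ stays within this error. Since $1+|B|\le2(1+\E b^2)$, the error is $\bigO(\E\eta)$. This proves \eqref{exact}.

For \eqref{twosided}, let $g(m)=\min\{1,m^2/n^{3/2}\}$. In each class, the difference between the two distribution functions is at most $C(n^{-1/2}+g(m))$. This is trivial if $g(m)=1$, and otherwise follows from Lemma \ref{classical} and \eqref{b}. Averaging gives the upper bound on $\Delta(\omega)$.

In the other direction, $\Prob(\des(\omega)\le z)$ is constant on $[d,d+1)$ for $d=\lfloor\frac{n-1}2\rfloor$, while $\Phi(x)$ increases there by at least $c/\sqrt n$. Hence
\begin{equation}\label{lattice}
\Delta(\omega)\ge c/\sqrt n ,
\end{equation}
which settles bounded $n$. For large $n$, we claim that every class satisfies
\begin{equation}\label{drift}
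\Prob\left(D_\lambda\le\tfrac{n-1}2\right)\ge\frac12+c\,g(m)-\frac{C}{\sqrt n}.
\end{equation}
If $m\le n/2$, then $\sigma$ has order $\sqrt n$. By Theorem \ref{main} and \eqref{b}, the probability is at least $\Phi\bigl((\frac{m^2}{2n}-\frac12)/\sigma\bigr)-C/\sqrt n$, which gives \eqref{drift}. If $m>n/2$, then $-b\ge\frac n8-\frac12$ and $\sigma^2=\bigO(n)$, so the probability is $1-\bigO(1/n)$ by Chebyshev's inequality.

Averaging \eqref{drift} yields $c\,\E g(F)\le\Delta(\omega)+C/\sqrt n$. Together with \eqref{lattice}, this completes the proof.
\end{proof}

\section{Applications}\label{App}

\subsection{Uniform permutations}
Here $B=0$ and $\E F^4\le15$, so \eqref{exact} gives $\sqrt n\,\Delta(\omega)\to\sqrt{3/(2\pi)}$. This is the optimality claim in Theorem \ref{best}. For the inequality we use Tanny's representation \cite{Ta}: $D_n$ has the law of $\lfloor S+n/2\rfloor$, where $S$ is a sum of $n$ independent uniform variables on $[-\frac12,\frac12]$.

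\begin{proof}[Proof of Theorem \ref{best}]
By the symmetry of $D_n$ and the monotonicity of $\Phi$, $\Delta(\omega)$ is the maximum over $d=0,\dots,n-1$ of
\[
\Delta_d=\Prob(D_n\le d)-\Phi\left(\bigl(d-\tfrac{n-1}2\bigr)/s\right).
\]
For $n=1,2,3,4$ these maxima are $\frac12$, $\Phi(1)-\frac12<0.342$, $\frac13$ and $\Phi(\sqrt{3/5})-\frac12<0.281$. The claimed bounds exceed $0.69$, $0.48$, $0.39$ and $0.34$ respectively.

Let $n\ge5$, $\tau=\sqrt{n/12}$ and $h=1/(2\tau)=\sqrt{3/n}<1$. We must show that $\Delta_d<h\varphi(0)$. We first estimate $\mathcal E(y)=\Prob(S\le\tau y)-\Phi(y)$. For $0<v\le\pi$,
\[
0\le\frac{\sin v}v\le e^{-v^2/6}\le\frac{\sin v}{v}+\frac{v^4}{180}.
\]
The middle inequality follows from Euler's product for the sine. For the last one, Taylor's theorem bounds $e^{-v^2/6}-\frac{\sin v}v-\frac{v^4}{180}$ above by $v^6\bigl(\frac1{5040}-\frac1{1296}+\frac{v^2}{31104}\bigr)<0$. Taking $v=hu$, we obtain for all $u>0$
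\[
f(u):=\left|\left(\frac{\sin hu}{hu}\right)^n-e^{-u^2/2}\right|\le\frac{u^4}{20n}e^{-2u^2/5}+(hu)^{-n}\mathbf 1_{\{hu>\pi\}}.
\]
Here we used $x^n-y^n\le nx^{n-1}(x-y)$ for $0\le y\le x$ when $hu\le\pi$, and $u^4/(20n)>1$ when $hu>\pi$.

The integral of the last term is $\sqrt{n/3}\,\pi^{1-n}/(n-1)<0.02/n$. Also $\int_0^\infty u^4e^{-2u^2/5}du<6.6$ and $\int_0^\infty u^3e^{-2u^2/5}du=25/8$. Hence $\int_0^\infty f(u)\,du$ and $\int_0^\infty f(u)u^{-1}du$ are both less than $0.35/n$. By Fourier inversion,
\begin{equation}\label{E}
|\mathcal E(y)|\le\frac1\pi\int_0^\infty\frac{|\sin uy|}{u}f(u)\,du\le\frac{0.35}{\pi n}\min\{|y|,1\}\le\frac{\varphi(0)h^2}{9}\min\{|y|,1\}.
\end{equation}

Put $z=(d-\frac{n-1}2)/\tau$, which is an integer multiple of $h$, and $\rho=\tau/s=\sqrt{n/(n+1)}$. Since $\Prob(D_n\le d)=\Prob(S\le\tau(z+h))$,
\[
\Delta_d-h\varphi(0)=-\varphi(0)I+\mathcal E(z+h)+J,
\]
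where $I=\int_z^{z+h}(1-e^{-u^2/2})\,du$ and $J=\Phi(z)-\Phi(\rho z)$. By concavity in $u^2$, we have $1-e^{-u^2/2}\ge0.39\min\{u^2,1\}$. If $z\le0$ then $J\le0$, and if $z>0$ then
\[
J\le(\rho^{-1}-1)\,\rho z\,\varphi(\rho z)\le\frac{\varphi(0)}{2n}\min\{z,1\}=\frac{\varphi(0)h^2}{6}\min\{z,1\}.
\]
Using \eqref{E}, we check that $\mathcal E(z+h)+J<\varphi(0)I$ in each of four cases.
\begin{itemize}
\item If $z\ge h$, then $I\ge0.39h^2\min\{z,1\}$. Since $z+h\le2z$, it suffices that $\frac29+\frac16<0.39$.
\item If $z=0$, then $I\ge0.13h^3>h^3/9$.
\item If $z=-h$, then $\mathcal E(z+h)=0$ and $I>0$.
\item If $z\le-2h$, then $I\ge0.39h^2\min\{|z+h|,1\}$, and $\frac19<0.39$.
\end{itemize}
Thus $\Delta_d<h\varphi(0)=\sqrt{3/(2\pi n)}$.
\end{proof}

\subsection{Matchings}
For the class of fixed-point-free involutions, $\alpha=0$ and $\sigma^2=n/12+\bigO(1)$. The distance in Theorem \ref{main} is therefore $\sqrt{3/(2\pi n)}+\bigO(1/n)$. Since $B=\frac12$, centering at $\frac{n-1}2$ instead of the true mean doubles the leading term.

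\subsection{Involutions and derangements}
Let $I_n$ be the number of involutions in $S_n$, so that $I_n=I_{n-1}+(n-1)I_{n-2}$, and write $(x)_r$ for the falling factorial. For a uniform involution, $\E(F)_r=(n)_rI_{n-r}/I_n$. This gives $\E F^2=n$ and $\E(F)_4\le n^2$. Thus $\E F^4=\bigO(n^2)$, and $B=0$ by \eqref{b}.

For a uniform derangement, $F=0$ and $0\le B=\E m_2/n\le 3/(2n)$, because at least a third of $S_n$ consists of derangements when $n\ge2$. In both models \eqref{exact} gives
\[
\Delta(\omega)=\sqrt{\frac3{2\pi n}}+\bigO\left(\frac1n\right).
\]
Also $\operatorname{Var}\des(\omega)=\E\sigma^2+\operatorname{Var}b=s^2+\bigO(1)$. The same formula therefore holds after standardizing by the exact mean and variance. This sharpens both bounds of \cite{Oz2} to asymptotic equalities.

\subsection{Ewens permutations}
Give each permutation a weight $\theta^{\#\mathrm{cycles}}$, where $\theta>0$ may depend on $n$. The standard moment formulas are
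\[
\E(F)_r=\frac{\theta^r(n)_r}{(\theta+n-1)_r}\le\max\{1,\theta\}^r\quad(r\le n),\qquad \E m_2=\frac{\theta(n)_2}{2(\theta+n-1)_2}.
\]
By \eqref{b}, $2B=\theta(1-\theta)(n-1)/(\theta+n-1)_2$. For $\theta=o(n^{3/4})$, it follows from \eqref{exact} that
\[
\Delta(\omega)\sim\sqrt{\frac3{2\pi n}}\left(1+\frac{\theta^2}{n}\right).
\]

\subsection{Classes with small support}
The following estimate describes the range in which Theorem \ref{main} excludes a normal limit.

\begin{theorem}
For every $\lambda\vdash n$, with $\nu=k(k+1)/(2n)$,
\[
d_{TV}\bigl(k-D_\lambda,\operatorname{Poisson}(\nu)\bigr)\le Ck/n .
\]
\end{theorem}

\begin{proof}
Assume $k>0$. By Lemmas \ref{bern} and \ref{mom}, $k-Y_n$ is a sum of independent Bernoulli variables whose parameters satisfy $\sum p_j=\nu$ and $\sum p_j^2=\nu-v_n$. As $1+2\alpha+3\alpha^2=6+\bigO(k/n)$, the second sum is $\bigO((1+\nu)k/n)$. By the inequality of Barbour and Hall \cite{BH}, such a sum is within $\min\{1,1/\nu\}\sum p_j^2$ of $\operatorname{Poisson}(\nu)$ in total variation. Now use \eqref{c4}.
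\end{proof}

\section{Proof of Theorem \ref{comp}}\label{Pf}

\subsection{Preliminaries}
Let $\mathcal C_\lambda$ be the class of type $\lambda$, and let $\Mob$ be the M\"obius function. We use the following identity from \cite{F98}, which rests on \cite{GR,DMP}:
\begin{equation}\label{gf}
\frac{\sum_{\omega\in\mathcal C_\lambda}t^{\des(\omega)+1}}{(1-t)^{n+1}}=\sum_{a\ge1}t^a\prod_{\ell\ge1}\binom{f_{\ell,a}+m_\ell-1}{m_\ell},\qquad f_{\ell,a}=\frac1\ell\sum_{d\mid\ell}\Mob(d)\,a^{\ell/d}.
\end{equation}
Fulman \cite{F98} and Kim and Lee \cite{KL} compute moments by expanding the whole product in powers of $a$, which expresses the class polynomial through Eulerian polynomials. We modify this by leaving the factor $\ell=1$ unexpanded. That factor is accounted for by the chain, since \eqref{rec} and $G_m=t$ give
\begin{equation}\label{Ggf}
\frac{N!\,G_N(t)}{(1-t)^{N+1}}=\sum_{a\ge1}a(a+1)\cdots(a+m-1)\,a^{N-m}\,t^a .
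\end{equation}
The other factors are collected in the polynomial
\[
H(x)=\prod_{\ell\ge2}\prod_{r=0}^{m_\ell-1}\Bigl(1+\sum_{d\mid\ell,\ d>1}\Mob(d)\,x^{\ell-\ell/d}+\ell r x^\ell\Bigr)=\sum_{j=0}^kq_jx^j .
\]
Divide \eqref{gf} by $|\mathcal C_\lambda|=n!/\prod_\ell\ell^{m_\ell}m_\ell!$. The coefficient of $t^a$ on the right becomes $a(a+1)\cdots(a+m-1)\,a^kH(1/a)/n!$. Comparing with \eqref{Ggf}, we obtain the polynomial identity
\begin{equation}\label{key}
Q(t):=\E\,t^{D_\lambda+1}=\sum_{j=0}^k\gamma_j(1-t)^jG_{n-j}(t),\qquad \gamma_j=\frac{q_j}{(n)_j}.
\end{equation}
Here $\gamma_0=1$ and $\gamma_1=-m_2/n$. Differentiating at $t=1$ proves \eqref{c0}. If $k=0$, then $D_\lambda=Y_n=0$ and all claims are trivial, so we assume $k>0$.

\begin{lemma}\label{coef}
For $1\le j\le k$ we have $|\gamma_j|\le\bigl(e^2k/(n\sqrt j)\bigr)^j$. Consequently, for each $K>0$,
\[
\sum_{j\ge1}|\gamma_j|K^j\le C_K\,k/n .
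\]
\end{lemma}

\begin{proof}
Let $|x|=\rho\le1$. An integer $\ell\ge2$ has at most $\ell/2$ divisors $d>1$, and $\ell r\le k$ in every factor of $H$. Each factor therefore has modulus at most $1+\ell\rho/2+k\rho^2$. There are at most $k/2$ factors, and their values of $\ell$ add up to $k$. Hence
\[
|H(x)|\le\exp\bigl(k\rho/2+k^2\rho^2/2\bigr).
\]
Cauchy's estimate with $\rho=\sqrt j/k$ gives $|q_j|\le(ek/\sqrt j)^j$. Finally, $(n)_j\ge(n!)^{j/n}\ge(n/e)^j$. The second claim follows because $(k/n)^j\le k/n$ and $\sum_j(e^2K/\sqrt j)^j$ converges.
\end{proof}

\subsection{Cumulants}
We show that $Q/G_n$ is analytic and close to $1$ on a fixed neighborhood of $t=1$. The use of such a quotient is in the spirit of mod-$\phi$ convergence \cite{FMN}.

By Lemma \ref{bern} we can write $G_N(t)=\prod_{l=1}^{N+1}(1-p_l+p_lt)$ with $p_l\in[0,1]$, after adding factors with $p_l=0$. Let $|t-1|\le\frac12$, so that no factor vanishes. Then \eqref{rec} becomes
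\[
\frac{G_{N+1}(t)}{G_N(t)}=\frac1{N+1}\sum_{l=1}^{N+1}\frac{t}{1-p_l+p_lt}.
\]
Every summand is close to $1$, whatever the value of $p_l$:
\[
\left|\frac t{1-p+pt}-1\right|=\frac{(1-p)|t-1|}{|1+p(t-1)|}\le|t-1|\le\frac12 .
\]
Hence $|G_{N+1}(t)/G_N(t)|\ge\frac12$ and $|G_{n-j}(t)/G_n(t)|\le2^j$. By \eqref{key} and Lemma \ref{coef},
\[
\left|\frac{Q(t)}{G_n(t)}-1\right|\le\sum_{j\ge1}|\gamma_j|\,(2|t-1|)^j\le C\,\frac kn\,|t-1| .
\]
For a small absolute $\delta$, the function $\log\bigl(Q(e^z)/G_n(e^z)\bigr)$ is thus analytic on $|z|\le\delta$ and bounded there by $Ck/n$. Its $r$th derivative at $0$ is $\kappa_r-\kappa_r(Y_n)$, so Cauchy's estimates give \eqref{c1}. In particular $|\sigma^2-v_n|\le C$.

If $\xi$ is Bernoulli with parameter $p$ and $|z|\le1$, then $|\E e^{z(\xi-p)}-1|\le p(1-p)\le\frac14$. Hence $|\log\E e^{z(\xi-p)}|\le2p(1-p)$. Lemma \ref{bern} and Cauchy's estimates now give $|\kappa_r(Y_n)|\le2\,r!\,v_n$ for $r\ge2$. With \eqref{c1}, this proves \eqref{c2}.

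\subsection{The characteristic function}
For $-\pi\le\theta\le\pi$ we have
\[
|1-p+pe^{i\theta}|^2=1-2p(1-p)(1-\cos\theta)\qquad\text{and}\qquad \theta^2/5\le1-\cos\theta\le2 .
\]
Also $v_{n-j}\ge v_n-j/4$ by Lemma \ref{mom}. Therefore
\begin{equation}\label{circle}
|G_{n-j}(e^{i\theta})|\le e^{-v_{n-j}(1-\cos\theta)}\le e^{j/2}e^{-v_n\theta^2/5}.
\end{equation}
Insert this in \eqref{key} and apply Lemma \ref{coef} with $K=2\sqrt e$. Since $|\sigma^2-v_n|\le C$, we obtain \eqref{c3}.

\subsection{Total variation}
Let $\|\cdot\|$ denote the sum of the absolute values of the coefficients of a polynomial. The coefficients of $G_{n-j}$ are unimodal by Lemma \ref{bern}, so $\|(1-t)G_{n-j}\|$ is twice the largest of them. By Fourier inversion and \eqref{circle}, the largest is at most $Ce^{j/2}/\sqrt{1+v_n}$. Each further factor $1-t$ at most doubles the norm. Hence, by \eqref{key} and Lemma \ref{coef},
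\[
d_{TV}(D_\lambda,Y_n)=\frac12\|Q-G_n\|\le\frac{C}{\sqrt{1+v_n}}\sum_{j\ge1}|\gamma_j|(2\sqrt e)^j\le\frac{C\,k/n}{\sqrt{1+v_n}} .
\]
Lemma \ref{mom} gives $1+v_n\ge c(1+k^2/n)$, and \eqref{c4} follows. \qed

\end{document}
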